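\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Homological Percolation via the Variance of the Rank]{A Short Proof of the Homological\\ Phase Transition in the\\ Plaquette Random-Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan and Schweinhart proved that giant cycles of the $i$-dimensional plaquette random-cluster model on the $2i$-dimensional torus appear in a sharp transition at the self-dual point $\sqrt q/(1+\sqrt q)$. We give a short proof for all real $q\geq 1$ and all coefficient fields of characteristic other than two. One application of the FKG inequality bounds the variance of the number of independent giant cycles from below, which yields a logistic differential inequality for its mean. A dimension count then locates the threshold. We also include a direct proof of their other main theorem, the formula for Wilson loop expectations in Potts lattice gauge theory on $\Z^d$.
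\end{abstract}

\maketitle

\section{Introduction}

In the random-cluster model of Fortuin and Kasteleyn~\cite{FK,Gri}, each connected component of a random subgraph carries a weight $q$. Hiraoka and Shirai~\cite{HS} extended the model to higher dimensions by replacing edges with $i$-dimensional cells, or plaquettes, and the number of components with a Betti number. Two questions about random plaquettes go back to Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR}: whether they represent the Wilson loop variables of a lattice gauge theory exactly, and whether a self-dual system of plaquettes has its transition at the self-dual point.

Duncan and Schweinhart~\cite{DS} proved a theorem on each question. They treated the second in the framework of homological percolation, due to Bobrowski and Skraba~\cite{BS}, which asks when a random subcomplex of a torus contains \emph{giant cycles}, that is, cycles that do not bound in the torus. Their argument builds on the work of Duncan, Kahle, and Schweinhart~\cite{DKS} on independent plaquettes, as does a recent extension to Voronoi percolation~\cite{SS}. Its central difficulty is to exclude an intermediate phase in which some homology classes of the torus are represented and others are not. The purpose of this paper is to show that a variance computation of a few lines suffices for this, and that the rest of the proof reduces to linear algebra and a standard sharp threshold theorem.

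\subsection{Definitions and Results}

Throughout, $0<i<d$ are integers. Given a cubical complex $X$, we write $E$ for its set of $i$-cells and identify a subset $P\subseteq E$ with the union of $P$ and the $(i-1)$-skeleton of $X$.

\begin{Definition}
Let $X$ be finite, let $\F$ be a field, and let $p\in[0,1]$ and $q\in[1,\infty)$. The \emph{plaquette random-cluster measure} is the probability measure on subsets of $E$ with
\[\mu_{X,p}(P)\propto p^{|P|}(1-p)^{|E|-|P|}\,q^{\dim H_{i-1}(P;\,\F)}\,.\]
\end{Definition}

Let $\T^d_N$, for $N\geq 3$, be the torus $\R^d/N\Z^d$ divided into unit cubes, and abbreviate $\mu_{\T^d_N,p}$ to $\mu_p$. Inclusion induces a map $\phi_*:H_i(P;\F)\to H_i(\T^d_N;\F)$. Let $A$ be the event that $\phi_*\neq 0$, and $S$ the event that $\phi_*$ is onto. Our main goal is the following result.

\begin{Theorem}[{\cite[Theorem 8]{DS}}]\label{thm:half}
Let $d=2i$, $q\geq 1$, and $\operatorname{char}\F\neq 2$, and put $p_{\mathrm{sd}}=\sqrt q/(1+\sqrt q)$. As $N\to\infty$,
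\[\mu_p(A)\to 0\quad\text{if }p<p_{\mathrm{sd}}\,,\qquad\qquad \mu_p(S)\to 1\quad\text{if }p>p_{\mathrm{sd}}\,.\]
\end{Theorem}

The proof shows that both limits are approached polynomially fast in $N$. The other main theorem of~\cite{DS} concerns the following spin system.

\begin{Definition}
Let $X$ be finite, let $q$ be prime, and let $\beta\in[0,\infty)$. \emph{Potts lattice gauge theory} is the probability measure on $(i-1)$-cochains $f$ of $X$ with values in $\F_q$ given by
\[\nu_{X,\beta}(f)\propto\exp\big(\beta\,\#\{\sigma\in E: f(\partial\sigma)=0\}\big)\,.\]
For an $(i-1)$-chain $\gamma$, the \emph{Wilson loop variable} is $W_\gamma(f)=\zeta^{f(\gamma)}$, where $\zeta=e^{2\pi\sqrt{-1}/q}$.
\end{Definition}

Chains are always finitely supported. Let $V_\gamma$ be the event that $\gamma$ is the boundary of an $i$-chain of $P$, and let $\Lambda_n=[-n,n]^d$.

\begin{Theorem}[{\cite[Theorem 5]{DS}}]\label{thm:wilson}
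Let $q$ be prime, $\F=\F_q$, and $p=1-e^{-\beta}$. The free infinite volume measures $\mu^{\mathbf f}=\lim_n\mu_{\Lambda_n,p}$ and $\nu^{\mathbf f}=\lim_n\nu_{\Lambda_n,\beta}$ exist, and for every $(i-1)$-cycle $\gamma$ in $\Z^d$,
\[\E_{\nu^{\mathbf f}}(W_\gamma)=\mu^{\mathbf f}(V_\gamma)\,.\]
\end{Theorem}

\subsection{What makes the proof shorter?}

Let $L=\im\phi_*$, let $r=\dim L$, and let $m(p)=\E_p(r)/\binom di$. We prove that
\begin{equation}\label{eq:summary}
m(1-m)\;\leq\;4\Var_p(r)\;\leq\;\frac{C}{\log N}\,\frac{dm}{dp}\,,
\end{equation}
where $C$ depends only on $q$, $i$, and $d$. Thus $m$ passes from near $0$ to near $1$ in a single window of width $O(1/\log N)$, and there is no intermediate phase.

The first inequality in~\eqref{eq:summary} is the new step. It replaces a lemma of~\cite{DKS}, quoted in~\cite{DS}, which builds the event $S$ out of $A$ by repeatedly intersecting symmetric copies of events. We observe instead that $r+h(L)$ and $r-h(L)$ are both increasing for \emph{every} $\{0,1\}$-valued function $h$ on subspaces. By the FKG inequality, $r$ can then be nearly constant only if the subspace $L$ is nearly constant, and symmetry forces that subspace to be zero or everything. Comparing covariances through a pair of increasing functions $F\pm f$ is a device of Newman~\cite{New}. The use of the irreducibility of $H_i(\T^d_N;\F)$ comes from~\cite{DKS}, and it is still the reason for excluding characteristic two.

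The second saving is in duality. The proof in~\cite{DS} uses a deformation retraction onto the dual complex, Alexander duality, a long exact sequence, the Euler--Poincar\'e formula, and an auxiliary balanced measure modeled on~\cite{BDC}. The later treatment in~\cite{DS24} also rests on Alexander duality. Here we only compute the dimensions of two orthogonal complements. This kind of computation is familiar elsewhere, as the cleaning lemma of quantum coding theory~\cite{HP,KS} and as the rank formula for a dual matroid~\cite{Sok}.

We use three outside results: the homology of the torus, the FKG inequality, and the general sharp threshold theorem of Graham and Grimmett, which gives the second inequality in~\eqref{eq:summary}. All three are also used in~\cite{DS}. No lemma of~\cite{DS} or~\cite{DKS} is assumed.

For Theorem~\ref{thm:wilson}, the finite volume calculation is the classical Fortuin--Kasteleyn expansion with a character inserted, and we claim no novelty for it; see~\cite{DS23,Shk} for versions of the theorem with composite $q$. Applying it to all chains, rather than only to cycles, gives every Fourier coefficient of $\nu_{X,\beta}$. The infinite volume statement then follows without constructing a coupling or a basis of cocycles on $\Z^d$.

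\subsection{Outline}

Section~\ref{sec:hom} fixes notation for homology, and Section~\ref{sec:dual} contains the dimension count. Section~\ref{sec:RCM} derives the properties of the model that we need. Theorem~\ref{thm:wilson} is proved in Section~\ref{sec:potts} and Theorem~\ref{thm:half} in Section~\ref{sec:perc}. The latter proof does not use Sections~\ref{sec:infinite} and~\ref{sec:potts}.

\section{Homology and Giant Cycles}\label{sec:hom}

Let $X$ be a finite cubical complex and let $C_k$ be its space of $k$-chains over $\F$. For $P\subseteq E$, write $\F^P\subseteq C_i$ for the span of the cells of $P$. Let $B\subseteq Z\subseteq C_i$ be the $i$-boundaries and $i$-cycles of $X$, and set
\begin{equation}\label{eq:rho}
\rho(P)=\dim\partial\F^P=|P|-\dim(Z\cap\F^P)\,.
\end{equation}
The $(i-1)$-cycles of $P$ are those of $X$, so $\dim H_{i-1}(P;\F)+\rho(P)$ does not depend on $P$.

Now take $X=\T^d_N$ and put $H=H_i(X;\F)=Z/B$. As $P$ has no $(i+1)$-cells, $\phi_*$ is the quotient map $Z\cap\F^P\to Z/B$. Its image $L(P)$ increases with $P$ and has dimension
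\begin{equation}\label{eq:r}
r(P)=\dim(Z\cap\F^P)-\dim(B\cap\F^P)\,.
\end{equation}
By the K\"unneth formula~\cite[Section 3.B]{Hat}, $H$ has a basis consisting of the classes $t_I$ of the coordinate subtori, where $I$ runs over the $i$-element subsets of $\{1,\ldots,d\}$. With $D=\binom di$, we therefore have $A=\{r\geq1\}$ and $S=\{r=D\}$.

Let $G$ be the group of automorphisms of $\T^d_N$ generated by the integer translations, the permutations of coordinates, and the reflections $R_j:x_j\mapsto-x_j$. It acts transitively on $E$, and $\rho(gP)=\rho(P)$ and $L(gP)=gL(P)$ for $g\in G$. The next fact appears in~\cite{DKS}.

\begin{Lemma}\label{lem:irred}
If $\operatorname{char}\F\neq2$, the only $G$-invariant subspaces of $H$ are $0$ and $H$.
\end{Lemma}

\begin{proof}
The reflection $R_j$ negates $t_J$ if $j\in J$ and fixes it otherwise. Hence $\prod_{j\in I}(1-R_j)$ multiplies $t_I$ by $2^i\neq0$ and annihilates every other $t_J$. A nonzero invariant subspace thus contains some $t_I$ and, by permuting coordinates, all of them.
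\end{proof}

\section{Linear Algebra and Duality}\label{sec:dual}

In this section $X=\T^d_N$ and $d=2i$. For $x\in(\Z/2N\Z)^d$, let $[x]$ be the cell with center $x/2$; it extends in the directions $j$ for which $x_j$ is odd. With $\one=(1,\ldots,1)$, define the \emph{dual} of $P\subseteq E$ by
\[P^\bullet=\{[x+\one]:[x]\in E\setminus P\}\,.\]
Since $d=2i$, the map $P\mapsto P^\bullet$ is a bijection of the subsets of $E$.

\begin{Proposition}\label{prop:count}
For every $P\subseteq E$,
\[r(P^\bullet)=D-r(P)\qquad\text{and}\qquad\rho(P^\bullet)=\dim B-|P|+\rho(P)+r(P)\,.\]
\end{Proposition}

\begin{proof}
Give each $C_k$ the nondegenerate bilinear form in which the cells are orthonormal. Let $e_j$ be the unit vectors and $\epsilon_j(x)=(-1)^{x_1+\cdots+x_{j-1}}$. The cubical boundary operator $\partial$ and its transpose $\delta$ are
\begin{align*}
\partial[x]&=\sum_{j:\,x_j\text{ odd}}\epsilon_j(x)\big([x+e_j]-[x-e_j]\big)\,,\\
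\delta[x]&=-\sum_{j:\,x_j\text{ even}}\epsilon_j(x)\big([x+e_j]-[x-e_j]\big)\,.
\end{align*}
Define the discrete Hodge star, an isomorphism $\star:C_k\to C_{d-k}$, by $\star[x]=s(x)[x+\one]$, where $s(x)=(-1)^{x_1+2x_2+\cdots+dx_d}$. From $s(x\pm e_j)=(-1)^js(x)$ and $\epsilon_j(x+\one)=(-1)^{j-1}\epsilon_j(x)$ we read off $\star\delta=\partial\star$. Therefore $\star$ carries $B^\perp=\ker\delta|_{C_i}$ onto $Z$, and $Z^\perp=\delta C_{i-1}$ onto $B$. It also carries $(\F^P)^\perp=\F^{E\setminus P}$ onto $\F^{P^\bullet}$. Using~\eqref{eq:rho} and~\eqref{eq:r}, we obtain
\begin{align*}
\dim(Z\cap\F^{P^\bullet})&=\dim(B+\F^P)^\perp=|E|-\dim B-\rho(P)-r(P)\,,\\
\dim(B\cap\F^{P^\bullet})&=\dim(Z+\F^P)^\perp=|E|-\dim Z-\rho(P)\,.
\end{align*}
The difference of the two lines is $r(P^\bullet)$. Subtracting the first line from $|P^\bullet|=|E|-|P|$ gives $\rho(P^\bullet)$.
\end{proof}

\section{The Plaquette Random-Cluster Model}\label{sec:RCM}

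Both theorems are trivial when $p\in\{0,1\}$, so from now on $0<p<1$. Put $v=p/(1-p)$. By the remark after~\eqref{eq:rho},
\begin{equation}\label{eq:weight}
\mu_{X,p}(P)\propto v^{|P|}q^{-\rho(P)}\,.
\end{equation}

\subsection{Positive Association}

We have $\partial\F^{P\cup Q}=\partial\F^P+\partial\F^Q$ and $\partial\F^{P\cap Q}\subseteq\partial\F^P\cap\partial\F^Q$, so $\rho(P\cup Q)+\rho(P\cap Q)\leq\rho(P)+\rho(Q)$. As $q\geq1$, the measure $\mu=\mu_{X,p}$ satisfies the lattice condition
\begin{equation}\label{eq:lattice}
\mu(P\cup Q)\,\mu(P\cap Q)\geq\mu(P)\,\mu(Q)\,,
\end{equation}
a fact first shown in~\cite{HS}. The FKG inequality~\cite{FKG} says that such a measure is \emph{positively associated}: any two increasing real functions of $P$ have nonnegative covariance.

\subsection{Infinite Volume}\label{sec:infinite}

View $\mu_{\Lambda_n,p}$ as a measure on sets of $i$-cells of $\Z^d$. The following is the usual monotonicity argument, as in~\cite[Theorem 4.19]{Gri}.

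\begin{Lemma}\label{lem:limit}
The measures $\mu_{\Lambda_n,p}$ have a weak limit $\mu^{\mathbf f}$, and $\mu_{\Lambda_n,p}(V_\gamma)\to\mu^{\mathbf f}(V_\gamma)$ for every $(i-1)$-chain $\gamma$.
\end{Lemma}

\begin{proof}
The weight in~\eqref{eq:weight} does not depend on the box, so $\mu_{\Lambda_n,p}$ is $\mu_{\Lambda_{n+1},p}$ conditioned on the decreasing event that all $i$-cells of $P$ lie in $\Lambda_n$. By positive association, the probability of any increasing event is nondecreasing in $n$. Indicators of increasing local events span the local functions, so the weak limit exists. The event $V_\gamma$ is the increasing union of the increasing local events $V^k_\gamma=\{\gamma\in\partial\F^{P\cap\Lambda_k}\}$, and hence
\[\mu^{\mathbf f}(V_\gamma)=\sup_k\sup_n\mu_{\Lambda_n,p}(V^k_\gamma)=\sup_n\mu_{\Lambda_n,p}(V_\gamma)\,.\qedhere\]
\end{proof}

\subsection{Duality on the Torus}

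Define $p^*$ by $p^*/(1-p^*)=q/v$. Since $p_{\mathrm{sd}}$ corresponds to $v=\sqrt q$, the map $p\mapsto p^*$ sends $(0,p_{\mathrm{sd}})$ onto $(p_{\mathrm{sd}},1)$.

\begin{Proposition}\label{prop:dual}
If $d=2i$, then $q^{-D}\mu_p(A)\leq\mu_{p^*}(S^c)\leq q^D\mu_p(A)$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:count}, the weight $(q/v)^{|P^\bullet|}q^{-\rho(P^\bullet)}$ is a constant multiple of $v^{|P|}q^{-\rho(P)-r(P)}$. Thus
\[\mu_{p^*}(P^\bullet)=\frac{q^{-r(P)}}{\E_p(q^{-r})}\,\mu_p(P)\,,\]
and the fraction lies in $[q^{-D},q^D]$. By the same proposition, $P\in A$ if and only if $P^\bullet\notin S$. Now sum over $P\in A$.
\end{proof}

\section{Potts Lattice Gauge Theory and Proof of Theorem~\ref{thm:wilson}}\label{sec:potts}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
Let $X$ be a finite cubical complex with $M$ cells of dimension $i-1$, and let $\gamma$ be any $(i-1)$-chain of $X$. The cochains that vanish on $\partial\F^P$ form a group $K_P$ of order $q^{M-\rho(P)}$. The function $W_\gamma$ is a character of $K_P$. It is trivial exactly when $\gamma\in\partial\F^P$, and otherwise it sums to zero. Since $e^\beta=1+v$, the weight of $f$ under $\nu_{X,\beta}$ is $\sum_{P:\,f\in K_P}v^{|P|}$, and
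\[\sum_fW_\gamma(f)\sum_{P:\,f\in K_P}v^{|P|}=\sum_Pv^{|P|}\sum_{f\in K_P}W_\gamma(f)=q^M\sum_{P\in V_\gamma}v^{|P|}q^{-\rho(P)}\,.\]
Dividing by the same identity for $\gamma=0$ gives $\E_{\nu_{X,\beta}}(W_\gamma)=\mu_{X,p}(V_\gamma)$.

By Lemma~\ref{lem:limit}, it follows that $\E_{\nu_{\Lambda_n,\beta}}(W_\gamma)\to\mu^{\mathbf f}(V_\gamma)$ for every $(i-1)$-chain $\gamma$ of $\Z^d$. By Fourier inversion, every function of finitely many spins is a finite linear combination of the $W_\gamma$. So $\nu_{\Lambda_n,\beta}$ converges weakly, and its limit satisfies the stated identity.
\end{proof}

\section{The Phase Transition for Homological Percolation}\label{sec:perc}

\subsection{Two Probabilistic Tools}

The first tool is the sharp threshold theorem in~\cite[Section 3]{GG}.

\begin{Theorem}[Graham and Grimmett]\label{thm:GG}
There is an absolute constant $c>0$ with the following property. Let $\mu$ be a strictly positive probability measure on the subsets of a finite set $E$ satisfying~\eqref{eq:lattice}, and let $\mu_p(P)\propto p^{|P|}(1-p)^{|E|-|P|}\mu(P)$ for $0<p<1$. Suppose that $\mu$ and an increasing event $Y$ are invariant under a group acting transitively on $E$. Then, with $\theta=\mu_p(\sigma\in P)$ for any $\sigma\in E$,
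\[\frac{d}{dp}\mu_p(Y)\geq c\,\frac{\theta(1-\theta)}{p(1-p)}\,\min\{\mu_p(Y),1-\mu_p(Y)\}\,\log|E|\,.\]
\end{Theorem}

We apply it on $\T^d_N$ with $\mu\propto q^{-\rho}$ and the group $G$. Adding a plaquette raises $\rho$ by $0$ or $1$. Given the other plaquettes, $\sigma$ is therefore present with probability $p$ or $p/(p+q(1-p))$. Hence $p/q\leq\theta\leq p$ and $\theta(1-\theta)\geq p(1-p)/q$. As $|E|\geq N$, every increasing $G$-invariant event $Y$ satisfies
\begin{equation}\label{eq:GG}
\Var_p(1_Y)\leq\frac{q}{c\log N}\,\frac{d}{dp}\mu_p(Y)\,.
\end{equation}

The second tool says that the dimension of an increasing random subspace must fluctuate unless the subspace itself is nearly deterministic.

\begin{Lemma}\label{lem:var}
Let $P$ be a positively associated random subset of a finite set. Let $L=L(P)$ be a subspace of a fixed finite-dimensional vector space, with $L(P)\subseteq L(Q)$ whenever $P\subseteq Q$, and let $r=\dim L$. Then
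\[4\Var(r)\geq\min_U\PP(L\neq U)\,,\]
where $U$ ranges over all subspaces.
\end{Lemma}

\begin{proof}
Let $h$ be any function from the finite set of values of $L$ to $\{0,1\}$. If $P\subseteq Q$, then either $L(P)=L(Q)$ or $r(Q)\geq r(P)+1$. So $r+h(L)$ and $r-h(L)$ are both increasing, and
\[0\leq\Cov\big(r+h(L),\,r-h(L)\big)=\Var(r)-\Var(h(L))\,.\]
If $L'$ is an independent copy of $L$, this reads $2\Var(r)\geq\PP(h(L)\neq h(L'))$. Two distinct subspaces are separated by exactly half of the functions $h$, so averaging over $h$ gives $4\Var(r)\geq\PP(L\neq L')$. Conditioning on $L'$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}

We first show that the transition is sharp. This step does not require $d=2i$.

\begin{Proposition}\label{prop:sharp}
Let $q\geq1$ and $\operatorname{char}\F\neq2$, and put $\kappa=c/(4qD^2)$. For $0<p<p'<1$,
\[\mu_p(A)\,\mu_{p'}(S^c)\leq D^2N^{-\kappa(p'-p)}\,.\]
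\end{Proposition}

\begin{proof}
Let $m=m(p)=\E_p(r)/D$, which lies in $(0,1)$ because $r(\emptyset)=0$ and $r(E)=D$. Since $r$ takes values in $\{0,\ldots,D\}$,
\begin{equation}\label{eq:m}
m\leq\mu_p(A)\leq Dm\qquad\text{and}\qquad1-m\leq\mu_p(S^c)\leq D(1-m)\,.
\end{equation}
We claim that $\mu_p(L\neq U)\geq m(1-m)$ for every subspace $U\subseteq H$. For $U=0$ and $U=H$ this follows from~\eqref{eq:m}. For any other $U$, Lemma~\ref{lem:irred} provides $g\in G$ with $gU\neq U$. The events $\{L=U\}$ and $\{L=gU\}$ are then disjoint and equally likely, so $\mu_p(L\neq U)\geq1/2$, and the claim holds.

Now write $r=\sum_{k=1}^D1_{\{r\geq k\}}$, where each event is increasing and $G$-invariant. Lemma~\ref{lem:var}, the Cauchy--Schwarz inequality, and~\eqref{eq:GG} give, in turn,
\[m(1-m)\leq4\Var_p(r)\leq4D\sum_{k=1}^D\Var_p\big(1_{\{r\geq k\}}\big)\leq\frac{4qD^2}{c\log N}\,\frac{dm}{dp}\,.\]
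In other words, $\log\frac{m}{1-m}$ has derivative at least $\kappa\log N$ on $(0,1)$. Integrating from $p$ to $p'$,
\[m(p)\big(1-m(p')\big)\leq\frac{m(p)}{1-m(p)}\cdot\frac{1-m(p')}{m(p')}\leq N^{-\kappa(p'-p)}\,.\]
The upper bounds in~\eqref{eq:m} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $0<p<p_{\mathrm{sd}}$, so that $p<p^*$. Proposition~\ref{prop:sharp} bounds the product of $\mu_p(A)$ and $\mu_{p^*}(S^c)$, and Proposition~\ref{prop:dual} bounds their ratio. Together they give
\[\max\{\mu_p(A),\,\mu_{p^*}(S^c)\}^2\leq q^DD^2N^{-\kappa(p^*-p)}\longrightarrow0\]
as $N\to\infty$. Every parameter in $(p_{\mathrm{sd}},1)$ is of the form $p^*$, so both assertions follow.
\end{proof}

\end{document}
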